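\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label=\textnormal{(\roman*)},leftmargin=*}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\sT}{\mathsf T}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
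\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\title[A short proof for parabolic vectorial Allen--Cahn systems]{A short proof of the compactness theorem for two-dimensional parabolic vectorial Allen--Cahn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Fu, Wang and Wang described the sharp-interface limit of the vectorial Allen--Cahn flow on the two-dimensional torus, for a general potential with finitely many non-degenerate wells. At almost every time the energy lives on a closed rectifiable set and satisfies Bethuel's relations, and it evolves by a curvature law with two mobilities. We give a short, self-contained proof of their full theorem. It rests on one isoperimetric inequality for the limiting energy, obtained by integrating the stress tensor along coordinate lines. The inequality shows at once that the interface has finite length and finitely many components. No decay iteration or clearing-out theorem is needed, and neither the De Philippis--Rindler theorem nor Allard's rectifiability theorem is used.
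\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth potential $V:\R^k\to[0,\infty)$ that vanishes at finitely many non-degenerate wells. On the torus $\T^2=\R^2/\mathbb Z^2$ it defines the Allen--Cahn energy
\[
 E_\eps(u;\Omega):=\int_\Omega e_\eps(u)\dd x,
 \qquad
 e_\eps(u):=\frac\eps2|\nabla u|^2+\frac1\eps V(u),
\]
and the gradient flow
\begin{equation}\label{eq:flow}
 \partial_tu_\eps=\Delta u_\eps-\frac1{\eps^2}DV(u_\eps).
\end{equation}
We are concerned with the limit $\eps\to0$ of solutions with bounded energy.

For minimizers, this limit is governed by the theory of Modica--Mortola \cite{MM} and its multi-well versions \cite{Baldo,FT}. For scalar equations, Ilmanen \cite{Ilmanen} obtained a Brakke flow, and Hutchinson--Tonegawa \cite{HT} obtained a stationary varifold from critical points. Both proofs need a bound on the discrepancy between gradient and potential energy, and the monotonicity formula that follows from it. These tools are not available for general systems. Convergence results for the vectorial flow therefore assumed convergence of the energy \cite{LS}, a strong limiting solution \cite{FM}, or a special potential \cite{LT}.

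Bethuel \cite{Bethuel} removed this obstacle for critical points in the plane. He showed that the energy concentrates on a rectifiable set, and he found the relations that replace equipartition. Dai, Fu, Wang and Wang \cite{DFWW} then proved the parabolic version, which is Theorem~\ref{thm:main} below. Their proof carries Bethuel's clearing-out theory over to an equation with forcing. It passes through good circles, a level-set analysis, a Pohozaev identity, a decay estimate with exponent $3/2$ and a dyadic iteration. Rectifiability is then deduced from the theorems of De Philippis--Rindler \cite{DPR} and Allard \cite{Allard}. Their work on the boundary problem \cite{DFWWb} also relies on dyadic clearing-out.

The aim of this paper is to replace all of these steps by one inequality. We write $\omega(\phi)$ for $\int\phi\dd\omega$. At almost every time, the limiting energy $\nu_t$ satisfies
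\begin{equation}\label{eq:intro-iso}
 \nu_t(\phi)\le C\,\nu_t(\spt\phi)\Bigl(\nu_t(|\nabla\phi|)+A_t\,\nu_t(\phi)^{1/2}\Bigr)
 \qquad\text{for all }\phi\in C^1(\T^2;[0,1]),
\end{equation}
where $C$ depends only on $V$ and $A_t<\infty$. As $\phi$ approaches a characteristic function, the mass cancels from the two sides. What remains says that a set carrying a little energy must have a boundary that crosses a definite amount of interface.

Inequality \eqref{eq:intro-iso} is of Michael--Simon type. Bounds for the mass in terms of the size of the support and the divergence of a stress were recently proved by De Philippis--Pigati \cite{DP}, who develop ideas of Almgren and also use projections, and by De Philippis--Gennaioli--Pigati--Rindler \cite{DGPR}. Those bounds concern measures already known to live on a set of finite Hausdorff measure, which is the main thing to be proved here. We do not use them.

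\subsection{Main results}

\begin{assum}\label{assum}
The function $V\in C^\infty(\R^k;[0,\infty))$ has the following properties.
\begin{enumerate}
\item Its zero set is $\Sigma=\{\sigma_1,\dots,\sigma_N\}$, with $2\le N<\infty$.
\item Each matrix $D^2V(\sigma_p)$ is positive definite.
\item For some $R_\infty,\alpha_\infty>0$, we have $y\cdot DV(y)\ge\alpha_\infty|y|^2$ whenever $|y|\ge R_\infty$. In particular, $V$ tends to infinity at infinity.
\end{enumerate}
\end{assum}

For a map $v:\T^2\to\R^k$, define the gradient tensor and the stress by
\[
 \mu_\eps(v):=\eps\,(\partial_iv\cdot\partial_lv)_{i,l=1,2},
 \qquad
 \sT_\eps(v):=e_\eps(v)I-\mu_\eps(v).
\]
Given solutions $u_j$ of \eqref{eq:flow} with $\eps=\eps_j$, let $\nu_j^t:=e_{\eps_j}(u_j(\cdot,t))\dd x$. We also use the spacetime measures
\begin{gather*}
 \nu_j:=\nu_j^t\dd t,\qquad
 \zeta_j:=\eps_j^{-1}V(u_j)\dd x\dd t,\qquad
 \mu_j:=\mu_{\eps_j}(u_j)\dd x\dd t,\\
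 q_j:=\eps_j(\partial_tu_j\cdot\partial_iu_j)_{i=1,2}\dd x\dd t,\qquad
 \alpha_j:=\eps_j|\partial_tu_j|^2\dd x\dd t.
\end{gather*}
A quotient $|z|^2/0$ is read as $0$ if $z=0$ and as $+\infty$ otherwise.

\begin{thm}[{\cite[Theorem~1.2]{DFWW}}]\label{thm:main}
Suppose that Assumption~\ref{assum} holds and that $\eps_j\downarrow0$. Let $u_j$ be smooth solutions of \eqref{eq:flow} on $\T^2\times[0,T]$, with $\eps=\eps_j$, such that $E_{\eps_j}(u_j(\cdot,0);\T^2)\le M_0$. Then the following statements hold along a subsequence.
\begin{enumerate}
\item The maps $u_j$ converge in $L^1(\T^2\times(0,T))$ to $\sum_p\sigma_p\mathbf 1_{\Omega_p}$, where $(\Omega_p)_{p=1}^N$ is a Caccioppoli partition of $\T^2\times(0,T)$.

\item There are a weak-star right-continuous family of Radon measures $(\nu_t)$ and a set $\mathcal C\subset(0,T)$ with countable complement such that $\nu_j^t\wto\nu_t$ for all $t\in\mathcal C$. In spacetime,
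\[
 \nu_j\wto\nu=\nu_t\dd t,\quad
 \zeta_j\wto\zeta=\zeta_t\dd t,\quad
 \mu_j\wto\mu=\mu_t\dd t,\quad
 q_j\wto q=q_t\dd t,\quad
 \alpha_j\wto\alpha,
\]
and all these families of slices are weakly measurable.

\item For almost every $t$, the closed set $S_t:=\spt\nu_t$ is countably $1$-rectifiable. With $\lambda_t:=\cH^1\llcorner S_t$ and a constant $C=C(V)$,
\[
 \nu_t=e_t\lambda_t,\qquad \zeta_t=\Theta_t\lambda_t,\qquad \mu_t=m_t\lambda_t,
 \qquad \zeta_t\le\nu_t\le C\zeta_t.
\]
In the approximate tangent and normal directions $\tau_t,n_t$ of $S_t$, we have $\lambda_t$-almost everywhere
\[
 e_t=m_{nn,t},\qquad m_{n\tau,t}=0,\qquad 2\Theta_t=m_{nn,t}-m_{\tau\tau,t},
 \qquad \rho_t:=e_t-2\Theta_t=m_{\tau\tau,t}\ge0.
\]

\item The density $\dd q/\dd\nu$ exists and lies in $L^2(\nu)$. For almost every $t$, the stress $\sT_t:=\nu_tI-\mu_t$ satisfies
\[
 \sT_t=2\Theta_t\,\tau_t\otimes\tau_t\,\lambda_t,\qquad \diver\sT_t=-q_t.
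\]

\item Write $q_t=\mathbf q_t\lambda_t$ with $\mathbf q_t=q_{\tau,t}\tau_t+q_{n,t}n_t$. Write $\alpha=a\,\lambda_t\dd t+\alpha^{\rm s}$ with $\alpha^{\rm s}\perp\lambda_t\dd t$. Then
\begin{equation}\label{eq:action}
 a\ge\frac{|q_{n,t}|^2}{e_t}+\frac{|q_{\tau,t}|^2}{\rho_t}
 \qquad\lambda_t\dd t\text{-almost everywhere}.
\end{equation}
In particular, $q_{\tau,t}=0$ almost everywhere on $\{\rho_t=0\}$.

\item The varifold $\mathbf V_t=\mathbf V(S_t,\Theta_t)$ has a generalized curvature $H_{\Theta,t}\in L^2(\zeta_t\dd t;\R^2)$, and
\begin{equation}\label{eq:first-variation}
 \delta\mathbf V_t(X)=-\int H_{\Theta,t}\cdot X\dd\zeta_t,\qquad
 q_t=-2\Theta_tH_{\Theta,t}\lambda_t.
\end{equation}
Define
\[
 H_{S_t}:=(n_t\otimes n_t)H_{\Theta,t},\qquad
 \nabla_{S_t}\Theta_t:=\Theta_t(\tau_t\otimes\tau_t)H_{\Theta,t}.
\]
On each regular branch (Definition~\ref{defn:branch}), these are the curvature of the branch and the tangential gradient of $\Theta_t$, and $H_{\Theta,t}=H_{S_t}+\nabla_{S_t}\log\Theta_t$. Let $\mathcal V_t:=-(q_{n,t}/e_t)n_t$ and $\mathcal W_t:=-(q_{\tau,t}/\rho_t)\tau_t$, with $\mathcal W_t:=0$ where $\rho_t=0$. Then
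\begin{equation}\label{eq:mobility}
 -\frac{\dd q}{\dd\nu}=\mathcal V_t+\frac{\rho_t}{e_t}\mathcal W_t,\qquad
 e_t\mathcal V_t=2\Theta_tH_{S_t},\qquad
 \rho_t\mathcal W_t=2\nabla_{S_t}\Theta_t.
\end{equation}

\item The measure $\gamma:=\alpha-(e_t|\mathcal V_t|^2+\rho_t|\mathcal W_t|^2)\lambda_t\dd t$ is non-negative. For almost all $0<t_1<t_2<T$ and all $\phi\in C^1(\T^2\times[0,T])$,
\begin{equation}\label{eq:localized}
\begin{aligned}
 &\nu_{t_2}(\phi(\cdot,t_2))-\nu_{t_1}(\phi(\cdot,t_1))
 +\int_{\T^2\times(t_1,t_2)}\phi\dd\gamma\\
 &\quad=\int_{t_1}^{t_2}\!\!\int_{S_t}
 \biggl[e_t\partial_t\phi+2\Theta_tH_{S_t}\cdot\nabla\phi
 +2\nabla_{S_t}\Theta_t\cdot\nabla_{S_t}\phi\\
 &\hspace{9em}
 -\phi\Bigl(\frac{4\Theta_t^2}{e_t}|H_{S_t}|^2+\frac4{\rho_t}|\nabla_{S_t}\Theta_t|^2\Bigr)\biggr]
 \dd\lambda_t\dd t.
\end{aligned}
\end{equation}
If $\phi\ge0$, omitting the term with $\gamma$ gives the corresponding inequality with $\le$.
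\end{enumerate}
\end{thm}

\begin{rem}[Comparison with the original statement]
In \cite{DFWW}, the constant in (iii) may depend on $M_0$, on $T$ and on a positive lower bound for $t$. The curvature in (vi) is stated there to be locally square integrable. Besides these small improvements, our proof shows for almost every $t$ that $e_t\ge c(V)>0$ and that $S_t$ is a finite union of Lipschitz curves.
\end{rem}

\subsection{Proof strategy and organization}

As in \cite{DFWW}, we view a time slice as a solution of an elliptic equation with forcing. The difference is that we estimate only the limiting measure, and we never pass from one scale to another.

\medskip\noindent
\textbf{Step 1: The isoperimetric inequality.}
The integral of $\phi\,\sT_{11}$ over a vertical line is bounded, uniformly over all lines, by the bracket in \eqref{eq:intro-iso}. A line on which the solution leaves the $\kappa$-neighborhood of the wells carries a definite amount of energy. Such lines therefore have total measure at most $C_\kappa$ times the energy near $\spt\phi$. The other lines see only the energy near the wells, which is at most $C\kappa$ times the potential energy. We repeat this for horizontal lines and add. Since the trace of the stress is twice the potential energy, one fixed small $\kappa$ lets us absorb the near-well term.

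\medskip\noindent
\textbf{Step 2: Rectifiability.}
Applied to balls, \eqref{eq:intro-iso} gives a lower density bound, hence finite length. Applied to open and closed subsets of the support, it bounds the number of components. A continuum of finite length is a Lipschitz curve. One integration by parts then shows that the stress is tangential.

\medskip\noindent
\textbf{Step 3: The evolution.}
The remaining assertions come from passing to the limit in the diffuse balance laws. Here we follow \cite{DFWW}, with some shortcuts.

\medskip\noindent
\textbf{Organization of the paper.}
Sections~\ref{sec:iso} and~\ref{sec:rect} carry out Steps 1 and 2; they replace Sections 2 and 3 of \cite{DFWW}. Section~\ref{sec:parabolic} proves (i)--(iv), and Section~\ref{sec:evolution} proves (v)--(vii). Apart from standard facts on measures, Sobolev and $BV$ functions and the heat equation, we quote only the classical results listed in Theorem~\ref{thm:classical}.

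\section{A forced isoperimetric inequality}\label{sec:iso}

This section contains all the elliptic analysis. We state the inequality, prove two lemmas, and combine them.

\subsection{Setting and statement}

Put $d(y):=\dist(y,\Sigma)$. By Assumption~\ref{assum}, there are $\delta\in(0,1)$ and $c>0$ such that the balls $B_{2\delta}(\sigma_p)$ are disjoint and
\begin{equation}\label{eq:potential}
 V(y)\ge c\,d(y)^2\quad\text{on }\R^k,\qquad
 (y-\sigma_p)\cdot DV(y)\ge c\,V(y)\quad\text{on }B_{2\delta}(\sigma_p).
\end{equation}
Near the wells this is Taylor's formula. For large $|y|$, the first bound follows by integrating Assumption~\ref{assum}(iii) along rays, and in between it follows by compactness. Fix cutoffs $\chi_p\in C_c^\infty(B_{2\delta}(\sigma_p);[0,1])$ equal to $1$ on $\overline B_\delta(\sigma_p)$.

Let $0<\eps\le1$ and $L\ge1$. We consider smooth maps $v,F:\T^2\to\R^k$ with
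\begin{equation}\label{eq:forced}
 -\eps\Delta v+\frac1\eps DV(v)=F,\qquad \eps|\nabla v|\le L.
\end{equation}
In this section, $c$ and $C$ denote positive constants depending only on $V$ and $L$. Direct differentiation gives the first of the following identities, and the other two statements are algebraic:
\begin{equation}\label{eq:stress}
 \sum_l\partial_l\sT_\eps(v)_{il}=F\cdot\partial_iv,\qquad
 \tr\sT_\eps(v)=\frac2\eps V(v),\qquad
 |\sT_\eps(v)\xi|\le e_\eps(v)|\xi|\quad(\xi\in\R^2).
\end{equation}
The last one holds because $0\le\mu_\eps(v)\le2e_\eps(v)I$.

\begin{thm}[Isoperimetric inequality]\label{thm:iso}
Let $(v_j,F_j)$ satisfy \eqref{eq:forced} with $\eps=\eps_j\to0$. Assume that, for some $M,\Lambda>0$,
\[
 E_{\eps_j}(v_j;\T^2)\le M,\qquad
 \int_{\T^2}\frac{|F_j|^2}{\eps_j}\dd x\le\Lambda,\qquad
 \omega_j:=e_{\eps_j}(v_j)\dd x\wto\omega.
\]
Set $A:=\sqrt M+\sqrt{2\Lambda}$. There is $C_*=C_*(V,L)>0$ such that
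\begin{equation}\label{eq:iso}
 \omega(\phi)\le C_*\,\omega(\spt\phi)\Bigl(\omega(|\nabla\phi|)+A\,\omega(\phi)^{1/2}\Bigr)
 \qquad\text{for all }\phi\in C^1(\T^2;[0,1]).
\end{equation}
\end{thm}

\subsection{Energy near the wells}

\begin{lem}\label{lem:wells}
Let \eqref{eq:forced} hold, let $\phi\in C^1(\T^2;[0,1])$, and put
\[
 \mathcal R:=\sqrt\eps\,\biggl[\Bigl(\int_{\T^2}\frac{|F|^2}\eps\dd x\Bigr)^{1/2}
 +\|\nabla\phi\|_\infty\,E_\eps(v;\T^2)^{1/2}\biggr].
\]
There is $C_1=C_1(V,L)>0$ such that, for every $0<\kappa\le\delta$,
\begin{align}
 \int_{\{d(v)\le\kappa\}}\phi\,e_\eps(v)\dd x
 &\le C_1\kappa\int_{\T^2}\phi\,\frac{V(v)}\eps\dd x+C\mathcal R,\label{eq:near}\\
 \int_{\T^2}\phi\,e_\eps(v)\dd x
 &\le C\int_{\T^2}\phi\,\frac{V(v)}\eps\dd x+C\mathcal R.\label{eq:compare}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:potential} and the gradient bound,
\begin{equation}\label{eq:far}
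 e_\eps(v)\le\frac{L^2}{2\eps}+\frac{V(v)}\eps\le C\,\frac{V(v)}\eps
 \qquad\text{on }\{d(v)>\delta\}.
\end{equation}
So \eqref{eq:compare} follows from \eqref{eq:near} with $\kappa=\delta$.

To prove \eqref{eq:near}, define on $\R^k$
\[
 \theta(z):=\frac\kappa{\sqrt{\kappa^2+|z|^2}},\qquad
 G(y):=\sum_{p=1}^N\chi_p(y)\,\theta(y-\sigma_p)\,(y-\sigma_p).
\]
The map $z\mapsto\theta(z)z$ is bounded by $\kappa$. Its differential is symmetric, with eigenvalue $\theta^3$ in the direction of $z$ and eigenvalue $\theta$ in the orthogonal directions. Moreover, $\theta\ge2^{-1/2}$ for $|z|\le\kappa$, and $\theta\le\kappa/\delta$ for $|z|\ge\delta$. Hence $|G|\le\kappa\le1$ everywhere, $DG\ge0$ on $\{d\le\delta\}$, and $|DG|\le C\kappa$ on $\{d>\delta\}$. By \eqref{eq:potential}, $G\cdot DV\ge0$ everywhere. On $\{d\le\kappa\}$ we have $DG\ge cI$ and $G\cdot DV\ge cV$. Together with \eqref{eq:far}, this gives
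\[
 Q:=\eps\sum_i\partial_iv\cdot DG(v)\partial_iv+\frac1\eps G(v)\cdot DV(v)
 \ge
 \begin{cases}
  c\,e_\eps(v)&\text{if }d(v)\le\kappa,\\
  0&\text{if }\kappa<d(v)\le\delta,\\
  -C\kappa\,V(v)/\eps&\text{if }d(v)>\delta,
 \end{cases}
\]
with constants independent of $\kappa$. Now multiply \eqref{eq:forced} by $\phi\,G(v)$ and integrate by parts. By the Cauchy--Schwarz inequality,
\[
 \int_{\T^2}\phi\,Q\dd x
 =\int_{\T^2}\Bigl(\phi F-\eps\sum_i\partial_i\phi\,\partial_iv\Bigr)\cdot G(v)\dd x
 \le C\mathcal R.
\]
The last two displays give \eqref{eq:near}.
\end{proof}

\begin{rem}[Comparison with Bethuel]
The idea that the energy near the wells gains a factor $\kappa$ is due to Bethuel \cite{Bethuel}, as is the comparison of full and potential energy. Forced versions appear in \cite[Sections 2 and 3]{DFWW}. Those estimates are proved by comparing fluxes through level sets, and the one with the factor $\kappa$ needs a circle on which $v$ stays near one well. The test field $G$ avoids both. It also leaves the same weight $\phi$ on the two sides of \eqref{eq:near}, and this is why no iteration will be needed.
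\end{rem}

\subsection{The stress on coordinate lines}

Let $\T:=\R/\mathbb Z$. For $K\subset\T^2$, let $K_r$ be the closed $r$-neighborhood of $K$.

\begin{lem}\label{lem:lines}
Let \eqref{eq:forced} hold, let $\phi\in C^1(\T^2;[0,1])$, and put $K:=\spt\phi$. For $0<\kappa\le\delta$, $r\ge\eps$ and $i\in\{1,2\}$,
\begin{equation}\label{eq:lines}
 \int_{\T^2}\phi\,\sT_\eps(v)_{ii}\dd x
 \le C\kappa^{-3}E_\eps(v;K_r)\,P+\int_{\{d(v)\le\kappa\}}\phi\,e_\eps(v)\dd x,
\end{equation}
where
\[
 P:=\int_{\T^2}\Bigl[(\phi+|\nabla\phi|)\,e_\eps(v)+\phi|F||\nabla v|\Bigr]\dd x.
\]
\end{lem}

\begin{proof}
By symmetry, take $i=1$. Write $\sT=\sT_\eps(v)$ and
\[
 h(s):=\int_\T(\phi\,\sT_{11})(s,x_2)\dd x_2,\qquad s\in\T.
\]
The function $\partial_2(\phi\,\sT_{12})$ has integral zero on every vertical line. Hence \eqref{eq:stress} gives
\[
 h'(s)=\int_\T\bigl(\sT_{11}\partial_1\phi+\sT_{12}\partial_2\phi+\phi\,F\cdot\partial_1v\bigr)(s,x_2)\dd x_2,
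\]
and therefore
\begin{equation}\label{eq:sup-h}
 \sup_\T|h|\le\int_\T\bigl(|h|+|h'|\bigr)\dd s\le P.
\end{equation}

Let $\mathcal B$ be the compact set of $s\in\T$ for which some point $x=(s,x_2)\in K$ has $d(v(x))\ge\kappa$. Consider the vertical segment of length $\kappa\eps/L<1$ centered at such a point. It lies in $K_r$, and the gradient bound gives $d(v)\ge\kappa/2$ on it. By \eqref{eq:potential}, the integral of $e_\eps(v)$ over this segment is at least $c\kappa^3$. Fubini's theorem yields
\begin{equation}\label{eq:bad}
 |\mathcal B|\le C\kappa^{-3}E_\eps(v;K_r).
\end{equation}
If $s\notin\mathcal B$, then $d(v(s,x_2))<\kappa$ wherever $\phi(s,x_2)\ne0$. Since $|\sT_{11}|\le e_\eps(v)$, we obtain
\[
 \int_\T h\dd s\le|\mathcal B|\sup_\T|h|+\int_{\{d(v)\le\kappa\}}\phi\,e_\eps(v)\dd x.
\]
Inserting \eqref{eq:sup-h} and \eqref{eq:bad} proves the lemma.
\end{proof}

\begin{rem}[Hamiltonian identities]
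The formula for $h'$ is a localized Hamiltonian identity in the sense of Gui \cite{Gui}. Integrals of the stress over segments also appear in Bethuel's study of the limiting measures \cite{Bethuel}. Here the identity is applied before the limit, where \eqref{eq:bad} is available.
\end{rem}

\subsection{Completion of the isoperimetric inequality}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Fix $\phi$ and $r>0$, and set
\[
 K:=\spt\phi,\qquad
 Z_j:=\int_{\T^2}\phi\,\frac{V(v_j)}{\eps_j}\dd x,\qquad
 P_j:=\omega_j(|\nabla\phi|)+A\,\omega_j(\phi)^{1/2}.
\]
We have $\omega_j(\phi)\le\sqrt M\,\omega_j(\phi)^{1/2}$ and $\int\phi|F_j||\nabla v_j|\dd x\le\sqrt{2\Lambda}\,\omega_j(\phi)^{1/2}$. Thus the quantity $P$ of Lemma~\ref{lem:lines} is at most $P_j$. The error $\mathcal R$ of Lemma~\ref{lem:wells} tends to zero as $j\to\infty$.

Add \eqref{eq:lines} for $i=1,2$. By the trace identity in \eqref{eq:stress} and by \eqref{eq:near},
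\[
 2Z_j\le C\kappa^{-3}\omega_j(K_r)P_j+2C_1\kappa Z_j+o(1).
\]
Take $\kappa:=\min\{\delta,1/(2C_1)\}$ and absorb the term $2C_1\kappa Z_j$. Then \eqref{eq:compare} gives
\[
 \omega_j(\phi)\le CZ_j+o(1)\le C_*\,\omega_j(K_r)P_j+o(1),
\]
with $C_*=C_*(V,L)$. As $K_r$ is compact, $\limsup_j\omega_j(K_r)\le\omega(K_r)$. Letting $j\to\infty$ and then $r\downarrow0$ proves \eqref{eq:iso}.
\end{proof}

\section{Rectifiability and the tangential stress}\label{sec:rect}

The equation plays no role in this section. We use three classical facts. For (a) see \cite[Theorem~2.56]{AFP}, for (b) see \cite[Theorem~4.4]{AO}, and for (c) see \cite[Sections 2.9--2.11]{AFP}.

\begin{thm}[Classical facts on sets of finite length]\label{thm:classical}
Let $S\subset\T^2$ be compact.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\omega$ is a non-negative Radon measure and $\limsup_{r\downarrow0}\omega(B_r(x))/(2r)\ge\eta>0$ for all $x\in S$, then $\omega\ge\eta\,\cH^1\llcorner S$.
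\item If $S$ is non-empty and connected and $\cH^1(S)<\infty$, then $S$ is a Lipschitz image of $[0,1]$.
\item Let $S$ be countably $1$-rectifiable with $\cH^1(S)<\infty$. Then countably many embedded $C^1$ arcs cover $\cH^1$-almost all of $S$. At almost every point of $S$ on such an arc, the approximate tangent of $S$ is the tangent of the arc. For $f\in L^1(\cH^1\llcorner S)$, we have $(2r)^{-1}\int_{S\cap B_r(x)}f\dd\cH^1\to f(x)$ as $r\downarrow0$, at almost every $x\in S$.
\end{enumerate}
\end{thm}

\subsection{The support of the energy}

\begin{prop}\label{prop:support}
Let $\omega$ be a finite non-negative Radon measure on $\T^2$ that satisfies \eqref{eq:iso}, and put $S:=\spt\omega$ and $c_*:=1/(8C_*)$. Then
\begin{equation}\label{eq:density}
 \liminf_{r\downarrow0}\frac{\omega(B_r(x))}{2r}\ge c_*\quad\text{for all }x\in S,
 \qquad
 \omega\ge c_*\,\cH^1\llcorner S.
\end{equation}
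Moreover, $S$ has at most $C_*^2A^2\omega(\T^2)$ components, and each is a Lipschitz image of $[0,1]$. In particular, $S$ is countably $1$-rectifiable.
\end{prop}

\begin{proof}
\emph{Step 1: Balls.}
Fix $x\in S$. For $0<r<1/4$, put $\psi(r):=\omega(\overline B_r(x))>0$. For small $s>0$, choose $\phi$ equal to $1$ on $\overline B_r(x)$, supported in $\overline B_{r+s}(x)$, and with $|\nabla\phi|\le2/s$. Then \eqref{eq:iso} gives
\[
 \psi(r)\le C_*\psi(r+s)\Bigl(2\,\frac{\psi(r+s)-\psi(r)}s+A\,\psi(r+s)^{1/2}\Bigr).
\]
The function $\psi$ is non-decreasing, hence differentiable almost everywhere. At a point of differentiability, let $s\downarrow0$ and divide by $\psi(r)$ to get
\[
 1\le C_*\bigl(2\psi'(r)+A\,\psi(r)^{1/2}\bigr).
\]
If $\psi(r)\le(2C_*A)^{-2}$, it follows that $\psi'\ge1/(4C_*)$ almost everywhere on $(0,r)$. By monotonicity, $\psi(r)\ge\int_0^r\psi'$. In every case, therefore,
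\[
 \psi(r)\ge\min\bigl\{r/(4C_*),\,(2C_*A)^{-2}\bigr\}.
\]
This proves the first part of \eqref{eq:density}. The second follows from Theorem~\ref{thm:classical}(a). In particular, $\cH^1(S)<\infty$.

\smallskip\noindent
\emph{Step 2: Components.}
Let $K\ne\varnothing$ be both open and closed in $S$. The compact sets $K$ and $S\setminus K$ are disjoint, so we can choose $\phi$ equal to $1$ near $K$ and to $0$ near $S\setminus K$. Then
\[
 \omega(\phi)=\omega(\spt\phi)=\omega(K)>0,\qquad \omega(|\nabla\phi|)=0,
\]
and \eqref{eq:iso} gives $\omega(K)\ge(C_*A)^{-2}$. So a partition of $S$ into sets of this kind has at most $C_*^2A^2\omega(\T^2)$ members. In a partition with the largest possible number of members, each member is connected. Theorem~\ref{thm:classical}(b) applies to each of them.
\end{proof}

\subsection{A tangential stress lemma}

\begin{lem}\label{lem:tangential}
Let $S\subset\T^2$ be compact and countably $1$-rectifiable, with $\cH^1(S)<\infty$ and approximate unit tangent $\tau$. Let $\sT$ be a finite measure supported in $S$, with values in the symmetric $2\times2$ matrices. Suppose that $\diver\sT$ is a finite measure. Then
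\[
 |\sT|\ll\cH^1\llcorner S,\qquad \sT=(\tau\otimes\tau)\tr\sT.
\]
\end{lem}

\begin{proof}
Write $\sT=\Pi\,|\sT|$ with $|\Pi|=1$. Let $U$ be an open coordinate rectangle, let $f\in C^1(U)$, and let $Z\subset\R$ be a non-empty compact Lebesgue null set. We claim that
\begin{equation}\label{eq:null}
 \Pi\,\nabla f=0\qquad|\sT|\text{-almost everywhere on }f^{-1}(Z).
\end{equation}
Put $\beta_\ell(s):=\int_0^s(1-\ell\dist(s',Z))_+\dd s'$. As $\ell\to\infty$, we have $\beta_\ell\to0$ uniformly and $\beta_\ell'\to\mathbf 1_Z$ pointwise, with $0\le\beta'_\ell\le1$. Given $Y\in C_c^1(U;\R^2)$, test $\diver\sT$ with $\beta_\ell(f)Y$:
\[
 \int\beta_\ell'(f)\,Y\cdot\Pi\,\nabla f\dd|\sT|
 =-\int\beta_\ell(f)\,DY:\dd\sT-\int\beta_\ell(f)\,Y\cdot\dd(\diver\sT).
\]
The right side tends to zero. By dominated convergence, $\int_{f^{-1}(Z)}Y\cdot\Pi\,\nabla f\dd|\sT|=0$ for every $Y$, which proves \eqref{eq:null}.

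Let $K\subset U$ be compact with $\cH^1(K)=0$. Both coordinate projections of $K$ are compact null sets. Applying \eqref{eq:null} with $f=x_1$ and with $f=x_2$ shows that both columns of $\Pi$ vanish $|\sT|$-almost everywhere on $K$. Hence $|\sT|(K)=0$. By inner regularity, $|\sT|\ll\cH^1\llcorner S$.

An embedded $C^1$ arc lies locally in the zero set of a $C^1$ function $f$ with $\nabla f\ne0$. By \eqref{eq:null} with $Z=\{0\}$ and Theorem~\ref{thm:classical}(c), we get $\Pi n=0$ at $|\sT|$-almost every point, where $n$ is the normal to $S$. A symmetric $2\times2$ matrix with $\Pi n=0$ equals $(\tr\Pi)\,\tau\otimes\tau$.
\end{proof}

\begin{rem}[Relation with earlier work]
Bethuel \cite{Bethuel} also reaches rectifiability through connectedness, which he derives from his clearing-out theory. Step 1 of Proposition~\ref{prop:support} is the usual way to obtain a density bound from an isoperimetric inequality; compare \cite{DP}. Lemma~\ref{lem:tangential} is a known property of normal $1$-currents, applied to the rows of $\sT$. Much more general statements are in \cite{ADHR}.
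\end{rem}

\section{Parabolic compactness}\label{sec:parabolic}

We return to the sequence $(u_j)$ of Theorem~\ref{thm:main}. We may assume that $\eps_j\le1$ and $M_0>0$, and we pass to subsequences without relabeling. From now on, $c$ and $C$ depend only on $V$.

\subsection{Balance laws and the gradient bound}

At a fixed time, $v=u_j(\cdot,t)$ solves the equation in \eqref{eq:forced} with
\begin{equation}\label{eq:slice}
 F=-\eps_j\partial_tu_j(\cdot,t),\qquad
 \int_{\T^2}\frac{|F|^2}{\eps_j}\dd x=D_j(t):=\int_{\T^2}\eps_j|\partial_tu_j(x,t)|^2\dd x.
\end{equation}
The first two identities in \eqref{eq:stress} become
\begin{equation}\label{eq:diffuse-stress}
 \diver_x(\nu_jI-\mu_j)=-q_j,\qquad \tr(\nu_jI-\mu_j)=2\zeta_j.
\end{equation}
Differentiating the energy density and using \eqref{eq:flow} gives $\partial_t\nu_j=\diver_xq_j-\alpha_j$. Thus, for $\phi\in C^1(\T^2\times[0,T])$ and $0\le t_1\le t_2\le T$,
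\begin{equation}\label{eq:diffuse-energy}
 \nu_j^{t_2}(\phi(\cdot,t_2))-\nu_j^{t_1}(\phi(\cdot,t_1))
 =\int_{\T^2\times[t_1,t_2]}\bigl(\partial_t\phi\dd\nu_j-\nabla\phi\cdot\dd q_j-\phi\dd\alpha_j\bigr).
\end{equation}
The choice $\phi=1$ shows that
\begin{equation}\label{eq:bounds}
 \nu_j^t(\T^2)\le M_0\quad\text{for all }t,\qquad \int_0^TD_j(t)\dd t\le M_0.
\end{equation}

\begin{lem}[Gradient bound]\label{lem:gradient}
There is $L=L(V)\ge1$ with the following property. For each $t_0\in(0,T)$, we have $\eps_j|\nabla u_j|\le L$ on $\T^2\times[t_0,T]$ for all large $j$.
\end{lem}

\begin{proof}
Choose $C_0\ge0$ such that $y\cdot DV(y)\ge\alpha_\infty(|y|^2-C_0)$ on $\R^k$. The function $w:=|u_j|^2-C_0$ satisfies $(\partial_t-\Delta)w\le-2\alpha_\infty\eps_j^{-2}w$. By \eqref{eq:potential}, $\|u_j(\cdot,0)\|_{L^2}^2\le C(1+M_0)$. The maximum principle and the heat kernel bound on $\T^2$ give
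\[
 w(\cdot,t)\le e^{-2\alpha_\infty t/\eps_j^2}\,e^{t\Delta}|u_j(\cdot,0)|^2
 \le C(1+t^{-1})(1+M_0)\,e^{-2\alpha_\infty t/\eps_j^2}.
\]
So for large $j$ we have $|u_j|^2\le C_0+1$ on $\T^2\times[t_0/2,T]$, and also $\eps_j^2\le t_0/2$. For $t\ge t_0$, apply Duhamel's formula on $[t-\eps_j^2,t]$ with the estimate $\|\nabla e^{s\Delta}f\|_\infty\le Cs^{-1/2}\|f\|_\infty$. This yields
\[
 \|\nabla u_j(\cdot,t)\|_\infty\le\frac C{\eps_j}+\frac C{\eps_j^2}\int_0^{\eps_j^2}s^{-1/2}\dd s\le\frac L{\eps_j}.\qedhere
\]
\end{proof}

\subsection{Convergence of the phases}

The next argument is the standard one of \cite{MM,Baldo,FT}.

\begin{lem}\label{lem:phases}
Assertion \textnormal{(i)} of Theorem~\ref{thm:main} holds.
\end{lem}

\begin{proof}
Since $D\chi_p=0$ on $\{d\le\delta\}$, \eqref{eq:potential} gives $|D\chi_p|\le C\sqrt V$. By \eqref{eq:bounds},
\[
 \int_0^T\!\!\int_{\T^2}|\nabla_{x,t}\chi_p(u_j)|
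 \le C\int_0^T\!\!\int_{\T^2}\Bigl(\frac{V(u_j)}{\eps_j}+\eps_j|\nabla_{x,t}u_j|^2\Bigr)\le C(T+1)M_0.
\]
Also $\int_0^T\!\int_{\T^2}d(u_j)^2\le C\eps_jTM_0\to0$. Along a subsequence, $\chi_p(u_j)\to f_p\in BV$ and $d(u_j)\to0$, both in $L^1$ and almost everywhere. When $d(y)\le\delta$, the vector $(\chi_p(y))_p$ is a standard basis vector of $\R^N$. Hence so is $(f_p)_p$, almost everywhere. This means that $f_p=\mathbf 1_{\Omega_p}$ for a Caccioppoli partition $(\Omega_p)$. Finally, $|y-\sum_p\chi_p(y)\sigma_p|\le Cd(y)$ on $\R^k$, so $u_j\to\sum_p\sigma_pf_p$ in $L^1$.
\end{proof}

\subsection{Convergence of the measures}

\begin{prop}\label{prop:measures}
Assertion \textnormal{(ii)} of Theorem~\ref{thm:main} holds, and $q=g\nu$ with $\int|g|^2\dd\nu\le2M_0$. For $t_1<t_2$ in $\mathcal C$ and $\phi\in C^1(\T^2\times[0,T])$,
\begin{equation}\label{eq:limit-energy}
 \nu_{t_2}(\phi(\cdot,t_2))-\nu_{t_1}(\phi(\cdot,t_1))
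 =\int_{\T^2\times(t_1,t_2)}\bigl(\partial_t\phi\dd\nu-\nabla\phi\cdot\dd q-\phi\dd\alpha\bigr).
\end{equation}
For almost every $t$,
\begin{equation}\label{eq:limit-slices}
 \diver\sT_t=-q_t,\qquad \tr\sT_t=2\zeta_t,\qquad
 0\le\mu_t\le2\nu_tI,\qquad \zeta_t\le\nu_t\le C\zeta_t.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Spacetime limits.}
For continuous vector fields $X$ and intervals $J\subset[0,T]$, the Cauchy--Schwarz inequality and \eqref{eq:bounds} give
\begin{equation}\label{eq:CS}
 \Bigl|\int X\cdot\dd q_j\Bigr|^2\le2M_0\int|X|^2\dd\nu_j,\qquad
 \nu_j(\T^2\times J)\le M_0|J|,\qquad
 |q_j|(\T^2\times J)\le M_0\sqrt{2|J|}.
\end{equation}
Also $0\le\zeta_j\le\nu_j$ and $0\le\mu_j\le2\nu_jI$. We may therefore assume that $\nu_j,\zeta_j,\mu_j,q_j,\alpha_j$ have weak-star limits $\nu,\zeta,\mu,q,\alpha$ on the compact set $\T^2\times[0,T]$, and that $\nu_j^0\wto\nu_{\rm in}$. In the limit, $0\le\zeta\le\nu$ and $0\le\mu\le2\nu I$. The first bound in \eqref{eq:CS} also passes to the limit. By the Riesz theorem in $L^2(\nu)$, it gives $q=g\nu$ with $\int|g|^2\dd\nu\le2M_0$.

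\smallskip\noindent
\emph{Step 2: Time slices.}
Let $\mathcal C$ be the set of $t\in(0,T)$ with $\alpha(\T^2\times\{t\})=0$. Its complement is countable. By \eqref{eq:CS}, $\nu_j$ and $|q_j|$ do not concentrate at any time. So the right side of \eqref{eq:diffuse-energy} passes to the limit whenever $t_1\in\mathcal C\cup\{0\}$ and $t_2\in\mathcal C$. For $\phi\in C^1(\T^2)$ and $t\in(0,T)$, define
\[
 \nu_t(\phi):=\nu_{\rm in}(\phi)-\int_{\T^2\times[0,t]}\bigl(\nabla\phi\cdot\dd q+\phi\dd\alpha\bigr).
\]
This is right-continuous in $t$, and it equals $\lim_j\nu_j^t(\phi)$ for $t\in\mathcal C$. Hence $\nu_t$ is a non-negative measure of mass at most $M_0$, first for $t\in\mathcal C$ and then for all $t$ by right-continuity. The mass bound extends the convergence and the right-continuity to all $\phi\in C(\T^2)$. Dominated convergence gives $\nu=\nu_t\dd t$, and \eqref{eq:limit-energy} is the limit of \eqref{eq:diffuse-energy}.

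Choose Borel densities of $\zeta,\mu,q$ with respect to $\nu$. Multiplying their restrictions to time $t$ by $\nu_t$ defines the weakly measurable families $\zeta_t,\mu_t,q_t$. This proves (ii), and it gives $\zeta_t\le\nu_t$ and $0\le\mu_t\le2\nu_tI$ for almost every $t$.

\smallskip\noindent
\emph{Step 3: Relations on the slices.}
Pass to the limit in \eqref{eq:diffuse-stress}. Test the result with products of a function of $t$ and a function of $x$, the latter taken from a countable $C^1$-dense set. This gives the first two relations in \eqref{eq:limit-slices} for almost every $t$.

Let $\eta\in C_c((0,T))$ be non-negative, and let $\phi\in C^1(\T^2;[0,1])$. By Lemma~\ref{lem:gradient}, for large $j$ we may apply \eqref{eq:compare} at each $t\in\spt\eta$. Multiply by $\eta$ and integrate in time. By \eqref{eq:slice} and \eqref{eq:bounds}, the integrated error is $O(\sqrt{\eps_j})$. Thus
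\[
 \int_0^T\eta(t)\,\nu_t(\phi)\dd t\le C\int_0^T\eta(t)\,\zeta_t(\phi)\dd t.
\]
Letting $\phi$ range over a countable dense set gives $\nu_t\le C\zeta_t$ for almost every $t$.
\end{proof}

\subsection{The interface and the Bethuel relations}

\begin{prop}\label{prop:structure}
Assertions \textnormal{(iii)} and \textnormal{(iv)} of Theorem~\ref{thm:main} hold. For almost every $t$, the set $S_t$ is a finite union of Lipschitz curves, $e_t\ge c$, and
\begin{equation}\label{eq:m}
 m_t=\rho_t\,\tau_t\otimes\tau_t+e_t\,n_t\otimes n_t.
\end{equation}
The densities and the frame can be chosen Borel in $(x,t)$, and $\lambda:=\lambda_t\dd t$ is a finite Radon measure.
\end{prop}

\begin{proof}
By \eqref{eq:bounds} and Fatou's lemma, $\liminf_jD_j(t)<\infty$ for almost every $t$. Let $\mathcal G\subset\mathcal C$ be a Borel set of full measure on which this and \eqref{eq:limit-slices} hold. Fix $t\in\mathcal G$.

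Along a subsequence, $D_j(t)$ is bounded. By \eqref{eq:slice} and Lemma~\ref{lem:gradient}, Theorem~\ref{thm:iso} applies along this subsequence, with $C_*=C_*(V)$. The subsequence may depend on $t$, but the limit is $\omega=\nu_t$ because $t\in\mathcal C$. So $\nu_t$ satisfies \eqref{eq:iso}. By Proposition~\ref{prop:support}, $S_t=\spt\nu_t$ is a finite union of Lipschitz curves and $\nu_t\ge c_*\lambda_t$.

By \eqref{eq:limit-slices}, $\sT_t$ is supported in $S_t$ and its divergence is a finite measure. Lemma~\ref{lem:tangential} gives $2\zeta_t=\tr\sT_t\ll\lambda_t$ and $\sT_t=2\,\tau_t\otimes\tau_t\,\zeta_t$. Since $\nu_t\le C\zeta_t$, the measures $\nu_t,\zeta_t,\mu_t,q_t$ all have densities $e_t,\Theta_t,m_t,\mathbf q_t$ with respect to $\lambda_t$, and $e_t\ge c_*$. The definition of $\sT_t$ now reads
\[
 e_tI-m_t=2\Theta_t\,\tau_t\otimes\tau_t,
\]
which is \eqref{eq:m}. As $m_t\ge0$, we have $\rho_t\ge0$. Together with Proposition~\ref{prop:measures}, this proves (iii) and (iv).

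It remains to check measurability. The function $(x,t)\mapsto\nu_t(B_r(x))$ is an increasing limit of functions that are continuous in $x$ and Borel in $t$. Hence
\[
 e(x,t):=\limsup_{\ell\to\infty}\tfrac\ell2\,\nu_t(B_{1/\ell}(x))
\]
is Borel. For $t\in\mathcal G$, it vanishes off $S_t$, and it is at least $c_*$ on $S_t$ by \eqref{eq:density}. It equals $e_t$ almost everywhere on $S_t$ by Theorem~\ref{thm:classical}(c). Thus $\lambda=e^{-1}\nu$ is a finite Radon measure. The other densities are $e$ times Borel densities with respect to $\nu$. Finally, $\tau_t\otimes\tau_t=(e_tI-m_t)/(2\Theta_t)$ is Borel. We orient $\tau_t$ by making its first non-zero coordinate positive, and we rotate it by $\pi/2$ to get $n_t$.
\end{proof}

\section{The evolution of the limiting measures}\label{sec:evolution}

The arguments of this section are condensed from \cite[Section~5]{DFWW}. We include them to make the proof complete.

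\subsection{The action bound}

\begin{prop}\label{prop:action}
Assertion \textnormal{(v)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
For $\xi\in\R^2$,
\[
 \alpha_j+2\xi\cdot q_j+\xi\cdot\mu_j\xi
 =\eps_j\bigl|\partial_tu_j+\xi_1\partial_1u_j+\xi_2\partial_2u_j\bigr|^2\dd x\dd t\ge0.
\]
The limit measure is non-negative, and so is the density of its absolutely continuous part with respect to $\lambda$. Hence, outside one $\lambda$-null set, $a+2\xi\cdot\mathbf q_t+\xi\cdot m_t\xi\ge0$ for all rational $\xi$, and then for all $\xi$ by continuity. By \eqref{eq:m},
\[
 a\ge\sup_{s\in\R}\bigl(-2sq_{n,t}-e_ts^2\bigr)+\sup_{s\in\R}\bigl(-2sq_{\tau,t}-\rho_ts^2\bigr).
\]
This is \eqref{eq:action}, with the stated convention when $\rho_t=0$. Since $a<\infty$ almost everywhere, $q_{\tau,t}=0$ almost everywhere on $\{\rho_t=0\}$.
\end{proof}

\subsection{Curvature and the two mobilities}

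\begin{defn}[Regular branch]\label{defn:branch}
A \emph{regular branch} of $S_t$ is a relatively open subset of $S_t$, free of junctions, that is the image of a $C^1$ embedding $\Gamma:J\to\T^2$ of an open interval with $|\Gamma'|=1$. In addition, $e_t\circ\Gamma$ and $\Theta_t\circ\Gamma$ must be essentially bounded above and away from zero on compact subintervals of $J$.
\end{defn}

\begin{prop}\label{prop:curvature}
Assertion \textnormal{(vi)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Define $H_{\Theta,t}:=-\mathbf q_t/(2\Theta_t)$. Since $\mathbf q_t=e_tg$ and $e_t\le C\Theta_t$,
\[
 \int|H_{\Theta,t}|^2\dd\zeta=\int\frac{e_t}{4\Theta_t}|g|^2\dd\nu\le CM_0.
\]
By (iv), for almost every $t$ and all $X\in C^1(\T^2;\R^2)$,
\[
 \delta\mathbf V_t(X)=\int\tau_t\otimes\tau_t:DX\dd\zeta_t
 =\frac12\int DX:\dd\sT_t=\frac12\int X\cdot\dd q_t=-\int H_{\Theta,t}\cdot X\dd\zeta_t.
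\]
This proves \eqref{eq:first-variation}. The normal and tangential parts of $\mathbf q_t=-2\Theta_tH_{\Theta,t}$ are
\begin{equation}\label{eq:components}
 -q_{n,t}n_t=2\Theta_tH_{S_t},\qquad -q_{\tau,t}\tau_t=2\nabla_{S_t}\Theta_t.
\end{equation}
The left sides equal $e_t\mathcal V_t$ and $\rho_t\mathcal W_t$; on $\{\rho_t=0\}$ this uses $q_{\tau,t}=0$. Since $\dd q/\dd\nu=\mathbf q_t/e_t$, we obtain \eqref{eq:mobility}.

Now fix a time at which \eqref{eq:first-variation} holds and $H_{\Theta,t}\in L^2(\zeta_t)$. Let $\Gamma$ parametrize a regular branch by arclength $s$. Near each point of the branch, $S_t$ is a $C^1$ graph over a coordinate axis, say the $x_1$-axis, and $s$ is a $C^1$ function of $x_1$. Let $Y\in C^1_c(J;\R^2)$ be supported in the corresponding parameter interval. Multiplying $Y(s(x_1))$ by a cutoff in $x_2$ gives a $C^1$ field $X$ with $X\circ\Gamma=Y$, whose support meets no other part of $S_t$. Then \eqref{eq:first-variation} gives
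\[
 \int_J\Theta_t\Gamma'\cdot Y'\dd s=-\int_J\Theta_tH_{\Theta,t}\cdot Y\dd s.
\]
Thus $w:=\Theta_t\Gamma'$ has weak derivative $\Theta_tH_{\Theta,t}\in L^2_{\rm loc}(J)$. Since $|w|=\Theta_t$ is locally bounded away from zero, both $\Theta_t=|w|$ and $\Gamma'=w/|w|$ belong to $W^{1,2}_{\rm loc}(J)$. The product rule gives
\[
 H_{\Theta,t}=\Gamma''+(\log\Theta_t)'\,\Gamma'.
\]
As $\Gamma''\cdot\Gamma'=0$, we conclude that $H_{S_t}=\Gamma''$ and $\nabla_{S_t}\Theta_t=\Theta_t'\,\Gamma'$ on the branch.
\end{proof}

\subsection{The localized energy identity}

\begin{prop}\label{prop:localized}
Assertion \textnormal{(vii)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
By \eqref{eq:components},
\[
 \mathcal D:=e_t|\mathcal V_t|^2+\rho_t|\mathcal W_t|^2
 =\frac{|q_{n,t}|^2}{e_t}+\frac{|q_{\tau,t}|^2}{\rho_t}
 =\frac{4\Theta_t^2}{e_t}|H_{S_t}|^2+\frac4{\rho_t}|\nabla_{S_t}\Theta_t|^2.
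\]
By \eqref{eq:action}, $\mathcal D\le a$, so $\gamma=(a-\mathcal D)\lambda+\alpha^{\rm s}\ge0$. With $\nabla_{S_t}\phi:=(\tau_t\otimes\tau_t)\nabla\phi$, \eqref{eq:components} also gives
\[
 -\nabla\phi\cdot\mathbf q_t=2\Theta_tH_{S_t}\cdot\nabla\phi+2\nabla_{S_t}\Theta_t\cdot\nabla_{S_t}\phi.
\]
Substituting this, $\nu=e_t\lambda$ and $\alpha=\mathcal D\lambda+\gamma$ into \eqref{eq:limit-energy} proves \eqref{eq:localized} for all $t_1<t_2$ in $\mathcal G$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the subsequence selected in Lemma~\ref{lem:phases} and Proposition~\ref{prop:measures}, which give (i) and (ii). Along it, Proposition~\ref{prop:structure} gives (iii) and (iv). Propositions~\ref{prop:action}, \ref{prop:curvature} and~\ref{prop:localized} give (v), (vi) and (vii).
\end{proof}

\end{document}
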